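# Decidable Problems for Probabilistic Automata and POMDPs with Logarithmic Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

For probabilistic automata, and hence for partially observable Markov decision processes (POMDPs), it is undecidable whether a Büchi condition can be met with positive probability (the *positive* problem). It is also undecidable whether a reachability or Büchi condition can be met with probability arbitrarily close to 1 (the *limit* problem). We show that a bound on waiting times restores decidability, with no assumption on the model or on the form of the strategy.

The *delay* at time $t$ is the median waiting time for the next accepting state, given the play so far. We require delay $O(\log t)$ in the positive problem, and delay $O(\log(t/\epsilon))$ with probability $1-\epsilon$ in the limit problem. Both problems are then EXPTIME-complete for POMDPs and PSPACE-complete for probabilistic automata. The bound is nearly optimal. Delay $o(\log t)$ gives nothing beyond finite memory, and delay $O(\log t\,(\log\log t)^2)$ already gives undecidability.

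As consequences, one can decide whether the acceptance probabilities of a probabilistic automaton approach 1 exponentially fast in the word length, and the unrestricted positive and limit problems are decidable for posterior-deterministic POMDPs with parity conditions.

## 1 Introduction

**Probabilistic automata and POMDPs.** In a POMDP, a controller acts on a finite stochastic system whose state it sees only through observations. When there is a single observation, the controller can only choose a word, and the model is a probabilistic automaton [21, 20]. We study infinite plays with reachability, Büchi and parity conditions.

**Qualitative decision problems.** The *positive*, *almost* and *limit* problems ask whether the controller can win with positive probability, with probability 1, and with probability arbitrarily close to 1. For automata, the positive Büchi problem is the emptiness problem of probabilistic Büchi automata, and the limit reachability problem is the value 1 problem.

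**Decidability and undecidability results.** The almost problem is decidable for Büchi conditions [2, 7]. The positive Büchi problem [2] and the limit reachability problem [17] are undecidable, even for automata.

**Decidable restrictions.** One line of work restricts the model. For automata, it has produced the hierarchical [5], #-acyclic [17], structurally simple [11] and leaktight [16] classes. For POMDPs, it covers multiple-environment MDPs [8], revealing POMDPs [3, 1] and posterior-deterministic POMDPs [15].

A second line allows every model and restricts the controller. Chatterjee and Tracol [11] decide the positive and almost parity problems over words that induce simple processes. They show that lasso words suffice there, and that the limit problem remains undecidable. Chatterjee, Chmelík and Tracol [6] extend the decidability results to finite-memory strategies in POMDPs. Fijalkow [14] shows that the Markov monoid decides the value 1 problem over sequences of words generated by concatenation and iteration. None of these results covers a controller that collects noisy evidence until it is confident enough to act, and that needs more confidence as time passes.

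**Our contributions.** We allow every POMDP and every strategy, and we bound only waiting times. Let $D_t$ be the median of the time from $t$ to the next accepting state, given the play up to time $t$. Up to a null set, a play satisfies the Büchi condition exactly when $D_t$ is eventually finite. For the positive Büchi problem we obtain the following picture.

| Required delay | Status |
|---|---|
| $O(1)$, or $o(\log t)$ | equivalent to the finite-memory problem |
| $O(\log t)$ | more general, and decidable |
| $O(\log t\,(\log\log t)^2)$, or any larger bound | undecidable |
| eventually finite | the unrestricted problem |

In detail, the results are as follows.

1. With logarithmic delay, the positive and limit problems are EXPTIME-complete for POMDPs (Theorem 1). The main step shows that any strategy with logarithmic delay can be replaced by one built from single actions and likelihood-ratio tests.
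2. For probabilistic automata both problems are PSPACE-complete (Theorem 2). It follows that exponential convergence to value 1 is decidable for all automata on finite words (Corollary 1).
3. The logarithmic bound cannot be lowered without returning to finite memory (Theorem 3). It cannot be multiplied by a squared double logarithm without losing decidability (Theorem 4).
4. In posterior-deterministic POMDPs, logarithmic delay is no restriction. So the unrestricted positive and limit parity problems are decidable for this class (Theorem 5). The algorithm of [15] approximates the reachability value, which does not decide whether that value is 1.

Several ingredients come from earlier work. Time bounds on liveness appear in finitary games [9], and the scale $\log(1/\epsilon)$ is that of sequential hypothesis testing [13]. Our criterion for tests adapts the linear-programming criterion for distinguishing hidden Markov chains [12, 18], which rests on the span computation of [22]; a controlled variant is studied in [19]. Limits of occupation measures are a standard tool for long-run average problems [4, 10]. The undecidability proof iterates the construction of Gimbert and Oualhadj [17]. Complete proofs are in the appendix.

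## 2 Preliminaries

**Vectors.** Vectors indexed by a finite set $Q$ are non-negative row vectors. We write $\mathbf 1_S$ for the indicator of $S\subseteq Q$, and $\mathbf 1_q$ for that of $\{q\}$. We put $|\mu|=\sum_q\mu(q)$ and $|\mu|_{\neg C}=\sum_{q\notin C}\mu(q)$. Logarithms are natural.

**Definition 1 (POMDP).** A POMDP consists of finite sets $Q$, $A$ and $O$ of states, actions and observations, an initial distribution $\alpha$, and non-negative rational $Q\times Q$ matrices $M_{ao}$ such that $\sum_o M_{ao}$ is stochastic for every action $a$. A *probabilistic automaton* is a POMDP with one observation. Its actions are called letters.

The entry $M_{ao}(q,q')$ is the probability that action $a$ in state $q$ produces observation $o$ and state $q'$. Throughout, $p$ is the least positive entry of these matrices.

**Plays and strategies.** A play is a sequence $q_0a_0o_0q_1a_1o_1\cdots$. Its *history* at time $t$ is $h_t=a_0o_0\cdots a_{t-1}o_{t-1}$. The σ-field $\mathcal F_t$ is generated by $h_t$ and $q_0,\dots,q_t$. For a history $h$, let $M_h$ be the corresponding product of matrices, and let $S\cdot h$ be the support of $\mathbf 1_SM_h$. A state is *reachable* if it lies in $\mathrm{Supp}(\alpha)\cdot h$ for some $h$.

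A strategy $\sigma$ maps histories to distributions on $A$. We write $\sigma_h$ for the strategy $u\mapsto\sigma(hu)$, and $\sigma\langle h\rangle$ for the product of the probabilities that $\sigma$ gives to the actions of $h$. The law $\mathbb P^\sigma_\mu$ of the play from a distribution $\mu$ satisfies
$$\mathbb P^\sigma_\mu(h_t=h,\ q_t=q)=\sigma\langle h\rangle\,(\mu M_h)(q).$$
We sometimes describe a strategy with private coins and private memory. Conditioning its action on the history gives a strategy in the sense above, with the same law of plays (Kuhn's theorem). A strategy has *finite memory* if $\sigma(h)$ is determined by the state of a deterministic finite automaton that reads $h$.

**Lemma 1.** *Suppose that at each time $t$, numbers $z_t(o)\ge0$ with $\sum_o z_t(o)\le1$ are determined by $h_t$, $a_t$ and the private coins tossed so far. Then $\prod_{i<t}z_i(o_i)/|\mu M_{h_t}|$ has a finite limit, $\mathbb P^\sigma_\mu$-almost surely. In particular, so does $|\nu M_{h_t}|/|\mu M_{h_t}|$ for every vector $\nu$.*

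*Proof.* Given these data, observation $o$ has probability $|\mu M_{h_ta_to}|/|\mu M_{h_t}|$. So the sequence is a non-negative supermartingale. For the last claim take $z_t(o)=|\nu M_{h_ta_to}|/|\nu M_{h_t}|$, with $0/0=0$. ∎

We use *Lévy's law* in the following form: if events $E_t$ increase or decrease to $E$, then $\mathbb P(E_t\mid\mathcal F_t)$ tends almost surely to the indicator of $E$.

**Acceptance conditions.** Let $F\subseteq Q$. The *Büchi* condition asks for infinitely many visits to $F$. *Reachability* is the case where $F$ is absorbing, and *safety* is the case where $Q\setminus F$ is absorbing. A *parity* condition gives each state a priority in $\mathbb N$ and asks that the least priority seen infinitely often be even.

**Decision problems.** The *value* is the supremum, over all strategies, of the probability of the condition. The positive problem asks whether the value is positive. The limit problem asks whether it is 1. The almost problem asks whether some strategy wins with probability 1. We use the following known results.

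**Proposition 1.**
1. *It is undecidable whether a probabilistic automaton accepts some finite word with probability greater than $1/2$* [20, 17].
2. *For safety conditions, the almost and limit problems coincide. The positive and almost safety problems are EXPTIME-complete for POMDPs* [7] *and PSPACE-complete for probabilistic automata (see* [11, Proposition 1]*).*

## 3 Delays and Tests

This section defines the delay and the decision problems that bound it. It then introduces the statistical tests from which our strategies are built.

### 3.1 The delay of a play

**Definition 2 (Delay).** For a strategy $\sigma$, a history $h$ and a state $q$, let
$$D^\sigma(h,q)=\min\bigl\{T\in\mathbb N:\ \mathbb P^{\sigma_h}_q(q_i\in F\text{ for some }i\le T)\ge\tfrac12\bigr\},$$
where $\min\emptyset=\infty$. The *delay* of a play at time $t$ is $D_t=D^\sigma(h_t,q_t)$.

**Proposition 2.** *Almost surely, a play satisfies the Büchi condition if and only if $D_t<\infty$ for all large $t$.*

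**Definition 3 (Logarithmic problems).**
1. The *logarithmic positive problem* asks whether some strategy $\sigma$ satisfies
$$\mathbb P^\sigma_\alpha\Bigl(\limsup_{t\to\infty} D_t/\log t<\infty\Bigr)>0.$$
2. The *logarithmic limit problem* asks whether there is a constant $K$ such that, for every $\epsilon\in(0,1)$, some strategy $\sigma$ satisfies
$$\mathbb P^\sigma_\alpha\Bigl(D_t\le K\log\frac{t+2}{\epsilon}\ \text{ for all }t\Bigr)\ge1-\epsilon. \tag{1}$$

**Example 1.** The following automaton is a standard example from [2]. It has states $0$, $1$ and a rejecting sink. It starts in $0$, and $F=\{0\}$. Letter $a$ fixes $1$, and sends $0$ to $0$ or $1$ with equal probability. Letter $b$ sends $1$ to $0$, and $0$ to the sink. The word $a^{n_1}ba^{n_2}b\cdots$ is accepted with probability $\prod_i(1-2^{-n_i})$. Every lasso word is accepted with probability 0. The choice $n_i=\lceil2\log_2(i+1)\rceil$ gives positive probability and delay $O(\log t)$.

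**Parity conditions.** To measure delay for a parity condition, we let the strategy announce the even priority it is waiting for. Let $E$ be the set of even priorities of a POMDP $\mathcal P$. We define a Büchi POMDP $\mathcal P'$.

- Its states are the pairs $(q,d)$ with $d\in E\cup\{\bot\}$, and a rejecting sink. Initially $d=\bot$.
- Its actions are the pairs $(a,\varphi)$ with $\varphi:Q\to E\cup\{\bot\}$.
- In state $(q,d)$, the action $(a,\varphi)$ first replaces $d$ by $\varphi(q)$ if $d=\bot$. If now $d\ne\bot$ and $q$ has priority less than $d$, the play goes to the sink, with a fixed observation. Otherwise $q$ moves as in $\mathcal P$.
- The state $(q,d)$ is accepting if $q$ has priority $d$.

**Proposition 3.** *The POMDPs $\mathcal P$ and $\mathcal P'$ have the same value.*

We define the logarithmic problems for $\mathcal P$ to be those for $\mathcal P'$. From now on, the condition is Büchi unless stated otherwise.

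### 3.2 Tests

Our strategies maintain a set $S$ that contains the current state with high probability. A test shrinks this set. It supposes that the current state is $q$, and tries to make the states that do not descend from a subset $C\subseteq S$ unlikely.

A *family* is a non-empty collection $\mathcal X$ of subsets of $Q$ that is closed under taking subsets. An action $a$ is *$\mathcal X$-safe at $S$* if $S\cdot ao\in\mathcal X$ for every observation $o$.

**Definition 4 (Test).** Let $\mathcal X$ be a family and let $\mathcal Y\subseteq Q\times2^Q$. For $q\in Q$ and $C\subseteq S\subseteq Q$, put
$$R(h)=\frac{|\mathbf 1_SM_h|_{\neg(C\cdot h)}}{|\mathbf 1_qM_h|}.$$
The triple $(q,C,S)$ is an *$(\mathcal X,\mathcal Y)$-test* if some strategy $\sigma$, called a witness, satisfies the following $\mathbb P^\sigma_q$-almost surely.

- **(T1)** For every $t$, the action $a_t$ is $\mathcal X$-safe at $S\cdot h_t$, and $(q_t,C\cdot h_t)\in\mathcal Y$.
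- **(T2)** $\liminf_t R(h_t)=0$.

**Example 2.** Suppose that an action fixes two states $q$ and $s$, and emits a bit whose law depends on the state. Let $\{q,s\}\in\mathcal X$ and $(q,\{q\})\in\mathcal Y$. Repeating the action witnesses the test $(q,\{q\},\{q,s\})$ exactly when the two laws differ. So tests depend on the numerical probabilities, and not only on their supports.

The definition imposes no rate of convergence. An exponential rate is nevertheless always available.

**Proposition 4.** *Given $\mathcal X$ and $\mathcal Y$, the set of tests can be computed in time polynomial in $2^{|Q|}$ and the size of the POMDP. Moreover, there are $m\ge1$ and $\gamma<1$ such that every test has a witness $\sigma$ with*
$$\mathbb E^\sigma_q\sqrt{R(h_{jm})}\le\sqrt{|Q|}\;\gamma^j\qquad\text{for all }j\ge0.$$

## 4 Decidable Problems for Logarithmic Delay

We first solve the two problems for POMDPs, and then improve the complexity for automata.

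### 4.1 Decidable problems for POMDPs

**Definition 5 (Winning family).** Let $\mathcal X$ be a family. Let $\mathcal Y_0$ be the set of pairs $(q,S)$ with $q\in F$ or $q\notin S$. Let $\mathcal Y_{i+1}$ consist of $\mathcal Y_i$ and all pairs $(q,S)$ that satisfy one of two rules.

- **Step rule.** There are an action $a$ that is $\mathcal X$-safe at $S$, an observation $o$ and a state $q'$ such that $M_{ao}(q,q')>0$ and $(q',S\cdot ao)\in\mathcal Y_i$.
- **Test rule.** There is an $(\mathcal X,\mathcal Y_i)$-test $(q,C,S')$ with $S\subseteq S'$.

Put $\mathcal Y(\mathcal X)=\bigcup_i\mathcal Y_i$ and
$$\Phi(\mathcal X)=\{S:\ \text{some action is $\mathcal X$-safe at }S,\text{ and }(q,S)\in\mathcal Y(\mathcal X)\text{ for all }q\}.$$
The *winning family* $\mathcal W$ is the greatest fixed point of $\Phi$.

By induction, each $\mathcal Y_i$ is closed under shrinking $S$ and is monotone in $\mathcal X$. So $\Phi$ is a monotone map on families. Hence $\mathcal W$ exists, and it contains every family $\mathcal X$ with $\mathcal X\subseteq\Phi(\mathcal X)$.

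**Proposition 5.** *If $\mathrm{Supp}(\alpha)\in\mathcal W$, then the answer to the logarithmic limit problem is yes.*

For the converse we use a finite-horizon quantity. For $S\subseteq Q$ and a real $k>0$, let $T_S(k)$ be the least integer $T$ for which some strategy $\sigma$ satisfies
$$\mathbb P^\sigma_q\bigl(D_t>T\text{ for some }t\le k^2\bigr)\le e^{-k}\qquad\text{for all }q\in S. \tag{2}$$
If there is no such integer, put $T_S(k)=\infty$. The next proposition is the main step of the paper.

**Proposition 6.** *If $\liminf_{k\to\infty}T_S(k)/k<\infty$, then $S\in\mathcal W$.*

*Proof (sketch; the full proof is in Appendix B).* Let $\mathcal X$ be the family of all such sets, and suppose that $(q,S)\notin\mathcal Y(\mathcal X)$ for some $S\in\mathcal X$. Run a strategy satisfying (2) from $q$. Call the *critical level* the largest likelihood threshold such that the true state, paired with the set of states at or above the threshold, is outside $\mathcal Y(\mathcal X)$.

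By the step rule, the critical level falls by at most a constant factor per step. With probability at least $1/2$, it must fall to $e^{-\Omega(k)}$ within $O(k)$ steps. So its logarithm has a negative drift that does not vanish as $k$ grows.

We observe the play at a uniformly random time, divide all likelihoods by the critical level, and let $k$ tend to infinity. The limit is a stationary process. In it, the states of infinite rescaled likelihood form a set that evolves by exact successors, as do the states of positive rescaled likelihood. These sets play the role of the non-communicating jets of [11]. Together with the drift they yield a test, which contradicts the test rule. ∎

The following lemma links the positive problem to $T_S$.

**Lemma 2.** *If $\mathbb P^\sigma_\alpha(\limsup_t D_t/\log t<c)>0$, then some reachable state $q$ satisfies $\liminf_k T_{\{q\}}(k)/k\le2c$.*

Together, these statements give the main theorem.

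**Theorem 1.** *For every POMDP with a Büchi condition:*
1. *the answer to the logarithmic limit problem is yes if and only if $\mathrm{Supp}(\alpha)\in\mathcal W$;*
2. *the answer to the logarithmic positive problem is yes if and only if $\{q\}\in\mathcal W$ for some reachable state $q$.*

*Both problems are EXPTIME-complete for Büchi and parity conditions. The logarithmic limit problem is also EXPTIME-complete for reachability.*

### 4.2 Decidable problems for probabilistic automata

Without observations, a test amounts to iterating one word. The winning family can then be read from a graph on pairs $(q,S)$, in the style of the support graphs of [17, 11].

**Theorem 2.** *For probabilistic automata, the problems of Theorem 1 are PSPACE-complete. Their answers depend only on which initial and transition probabilities are positive.*

For an automaton on finite words, let $e(n)$ be the least rejection probability of a word of length at most $n$. The value 1 problem asks whether $e(n)\to0$. The next statement does not mention delays.

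**Corollary 1.** *Given any probabilistic automaton on finite words, one can decide in PSPACE whether $e(n)=O(e^{-cn})$ for some $c>0$.*

## 5 The Scope of Logarithmic Delay

We now examine smaller and larger delays, and then a class of POMDPs on which the bound costs nothing.

### 5.1 Smaller delays

A finite-memory strategy induces a finite Markov chain, so its delay is eventually bounded on almost every winning play. Conversely, every sublogarithmic delay can be replaced by finite memory.

**Theorem 3.** *If some strategy has $D_t=o(\log t)$ with positive probability, then some finite-memory strategy wins with positive probability.*

By Example 1, this fails for delay $O(\log t)$.

### 5.2 Larger delays

**Theorem 4.** *No algorithm separates the following two classes of probabilistic Büchi automata.*
1. *Every word is accepted with probability 0.*
2. *There is a constant $K$ such that, for every $\epsilon\in(0,1)$, some word satisfies, with probability at least $1-\epsilon$,*
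$$D_t\le K\,L_t\log^2(L_t+2)\ \text{ for all }t,\qquad\text{where } L_t=\log\frac{t+2}{\epsilon}.$$

*The same holds for reachability, with "probability at most $1/2$" in the first class.*

So the positive and limit problems are undecidable under this bound on the delay, and under every larger bound.

### 5.3 Posterior-deterministic POMDPs

A POMDP is *posterior-deterministic* [15] if every row of every matrix $M_{ao}$ has at most one positive entry. This class includes multiple-environment MDPs, whose limit problem is solved in [8].

**Theorem 5.** *For posterior-deterministic POMDPs with parity conditions, the positive and limit problems are equivalent to their logarithmic versions. In particular, they are decidable in EXPTIME.*

## 6 Conclusion

Measured by the delay, the boundary of decidability for the positive and limit problems lies between $\log t$ and $\log t\,(\log\log t)^2$. On the decidable side, one algorithm handles every POMDP, and single actions and likelihood-ratio tests suffice.

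Three questions remain. The first is the status of the bounds between these two. The second is whether Corollary 1 extends to the finite-horizon values of POMDPs. The third is to find an analogous restriction for the almost coBüchi problem, where the delay says nothing because it is eventually 0 on winning plays. Our results complement those for leaktight automata [16], which restrict the model but place no bound on time.

# Appendix

## A Details of Section 3

**Details of Proposition 2.** Let $E_t$ be the event that $F$ is visited at some time $i\ge t$. These events decrease to the Büchi condition, so $\mathbb P(E_t\mid\mathcal F_t)$ tends to its indicator. The delay is finite when this probability exceeds $1/2$, and infinite when it is below $1/2$. ∎

**Details of Proposition 3.** A strategy for $\mathcal P'$ can be run in $\mathcal P$ by keeping the maps $\varphi$ in private memory. The two processes agree until the sink is entered, and every winning play of $\mathcal P'$ satisfies the parity condition. So the value of $\mathcal P$ is at least that of $\mathcal P'$.

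Conversely, fix a strategy for $\mathcal P$ and $\eta>0$. Let $E_{d,t}$ be the event that priority $d$ occurs infinitely often and that no smaller priority occurs from time $t$ on. The probability $\mathbb P(E_{d,t}\mid\mathcal F_t)$ depends only on $(h_t,q_t)$. After history $h_t$, let $\varphi(q)$ be an even $d$ for which this probability is at least $1-\eta$ when $q_t=q$. If there is none, let $\varphi(q)=\bot$.

By Lévy's law, almost every winning play makes an announcement. Given the first announcement, the play wins in $\mathcal P'$ with probability at least $1-\eta$. So the value of $\mathcal P'$ is at least $1-\eta$ times that of $\mathcal P$. ∎

**Details of Proposition 4.** We characterize tests by a finite object, compute that object, and prove the two directions of the characterization.

*Separating sets.* A *configuration* is a triple $g=(P,C,S)$ of subsets of $Q$ with $P\ne\emptyset$ and $C\subseteq S$. Put $g\cdot h=(P\cdot h,\,C\cdot h,\,S\cdot h)$. Relative to a set $\mathcal G$ of configurations, we define three notions.

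- An action $a$ is *allowed* at $g$ if it is $\mathcal X$-safe at $S$, and $g\cdot ao\in\mathcal G$ whenever $P\cdot ao\ne\emptyset$.
- A history $h$ is *allowed* at $g$ if $P\cdot h\ne\emptyset$, and each action of $h$ is allowed at the configuration reached just before it.
- A *tie* at $g$ is a pair of distributions, $\mu$ on $P$ and $\nu$ on $S\setminus C$, such that
$$|\mu M_h|=|\nu M_h|_{\neg(C\cdot h)}\qquad\text{for all $h$ allowed at }g. \tag{3}$$

Call $\mathcal G$ *separating* if every $g=(P,C,S)\in\mathcal G$ satisfies $P\times\{C\}\subseteq\mathcal Y$, has an allowed action, and has no tie. Enlarging $\mathcal G$ allows more actions and leaves fewer ties. So there is a largest separating set $\mathcal G^*$. It is obtained from the set of all configurations by repeatedly deleting those that violate a requirement.

We will show that $(q,C,S)$ is a test if and only if $(\{q\},C,S)\in\mathcal G^*$.

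*Computing ties.* Let $V^j_g$ be the span of the pairs of column vectors $\bigl(M_h\mathbf 1_Q^{\top},\ M_h\mathbf 1_{Q\setminus(C\cdot h)}^{\top}\bigr)$, over the histories $h$ of length at most $j$ that are allowed at $g$. Then $V^{j+1}_g$ is spanned by $V^0_g$ and the images of $V^j_{g\cdot ao}$ under $M_{ao}$, over the allowed histories $ao$.

If no space grows in one round, none grows later. The dimensions sum to at most $m=2|Q|\,8^{|Q|}$. So it suffices to check (3) on histories of length at most $m$. We keep a basis of each space made of vectors of the form above. Their bit size is polynomial in $m$ and the input size. The existence of a tie is then a linear program, which gives the stated time bound for $\mathcal G^*$.

*Every test lies in $\mathcal G^*$.* Let $\sigma$ witness $(q,C,S)$. Let $\mathcal G$ consist of the configurations $(\{q\},C,S)\cdot h$, where $h$ has positive probability under $\mathbb P^\sigma_q$. By (T1), each of them satisfies the requirement on $\mathcal Y$, and every action that $\sigma$ may play after such an $h$ is allowed.

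Suppose that $(\mu,\nu)$ is a tie at $(\{q\},C,S)\cdot h$. Choose $\eta>0$ with $\mathbf 1_qM_h\ge\eta\mu$ and $\mathbf 1_SM_h\ge\eta\nu$. Every history $u$ of positive probability under $\mathbb P^{\sigma_h}_\mu$ is allowed, so (3) gives
$$R(hu)\ \ge\ \eta\,\frac{|\mu M_u|}{|\mathbf 1_qM_hM_u|}.$$
By Lemma 1, the right side stays bounded away from 0, $\mathbb P^{\sigma_h}_\mu$-almost surely. So (T2) fails with $\mathbb P^\sigma_q$-probability at least $\sigma\langle h\rangle\,\eta>0$, a contradiction. Hence $\mathcal G$ is separating.

*Every element $(\{q\},C,S)$ of $\mathcal G^*$ is a test with exponential rate.* From $g=(P,C,S)\in\mathcal G^*$, let $\sigma^g$ choose uniformly among the actions allowed at the current configuration. Let $\mu$ and $\nu$ be distributions on $P$ and on $S\setminus C$. For allowed histories $h$, put
$$\lambda(h)=\sigma^g\langle h\rangle\,|\mu M_h|,\qquad\lambda'(h)=\sigma^g\langle h\rangle\,|\nu M_h|_{\neg(C\cdot h)}.$$
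Both equal 1 on the empty history. The sum of $\lambda$ over the allowed one-step extensions of $h$ equals $\lambda(h)$. The corresponding sum of $\lambda'$ is at most $\lambda'(h)$, because mass in $C\cdot h$ moves into $C\cdot hao$.

By the Cauchy–Schwarz inequality, $\sum_{|h|=m}\sqrt{\lambda(h)\lambda'(h)}\le1$. Equality forces $\lambda=\lambda'$ at length $m$. In that case $\lambda'\ge\lambda$ at every smaller length. At each length, $\lambda$ sums to 1 and $\lambda'$ to at most 1, so the two agree at all lengths up to $m$. This would be a tie.

Hence the sum is always less than 1. By compactness, it is at most some $\gamma<1$, uniformly in $g$, $\mu$ and $\nu$.

Now play $\sigma^g$ from the state $q$, with $g=(\{q\},C,S)$. Property (T1) holds by construction. If $R(h_t)>0$, apply the bound at $g\cdot h_t$. Take $\mu$ proportional to $\mathbf 1_qM_{h_t}$, and $\nu$ proportional to the part of $\mathbf 1_SM_{h_t}$ outside $C\cdot h_t$. This gives
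$$\mathbb E\bigl[\sqrt{R(h_{t+m})}\bigm|h_t\bigr]\le\gamma\sqrt{R(h_t)}.$$
If $R(h_t)=0$, then $R$ remains 0. Since $R(h_0)\le|Q|$, the stated estimate follows. It implies (T2) by Fatou's lemma. ∎

## B Details of Section 4

**Details of Proposition 5.** Let $\mathcal Y_0\subseteq\dots\subseteq\mathcal Y_N=\mathcal Y(\mathcal W)$ be the stages for the family $\mathcal W$. The *rank* of a pair is the first stage that contains it. For each pair of positive rank, fix a rule instance that adds it. Given $\epsilon$, put $k_t=\log\bigl(4(t+2)^2/\epsilon\bigr)$.

*The strategy.* It maintains a set $S\in\mathcal W$, initially $\mathrm{Supp}(\alpha)$, and proceeds by *moves*. A move that starts at time $t$ first draws a guess $q\in Q$ uniformly. The pair $(q,S)$ has a rank, because $S\in\Phi(\mathcal W)$.

- If the rank is 0, play any action $a$ that is $\mathcal W$-safe at $S$. If the pair was added by the step rule, play the action $a$ of that rule. In both cases, replace $S$ by $S\cdot ao$, where $o$ is the observation received.
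- If the pair was added by a test $(q,C,S')$, run the witness of Proposition 4 for $jm$ steps. Here $j\ge1$ is least such that $e^{k_t/2}\sqrt{|Q|}\,\gamma^j\le1/2$. Stop early if the history $h$ of the move satisfies $\{q\}\cdot h=\emptyset$. The test *passes* if it ends with $\{q\}\cdot h\ne\emptyset$ and $R(h)\le e^{-k_t}$. Replace $S$ by $C\cdot h$ if it passes, and by $S'\cdot h$ otherwise.

During a test, an action is played only after histories that have positive probability from $q$. By (T1) these actions are safe, so $S$ stays in $\mathcal W$. A move that starts at time $t$ lasts at least one step and at most $O(k_t)$ steps.

*Faults are rare.* A *fault* occurs when a move ends with the true state outside $S$. The first fault can only come from a test that passes. Suppose that a test with witness $\sigma$ starts at time $t$, in a true state $s\in S\subseteq S'$. The probability that it causes a fault is
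$$\sum_{h\text{ passes}}\sigma\langle h\rangle\,|\mathbf 1_sM_h|_{\neg(C\cdot h)}\ \le\ e^{-k_t}\sum_{h\text{ passes}}\sigma\langle h\rangle\,|\mathbf 1_qM_h|\ \le\ e^{-k_t}.$$
This holds whether or not the guess is correct. So the event $\mathrm{Fault}$, that a fault ever occurs, has probability at most $\sum_te^{-k_t}\le\epsilon/4$.

*Progress is frequent.* Consider the pair formed by the true state and $S$ at the start of a move, and suppose that its rank is positive. The guess is correct with probability $1/|Q|$. Given a correct guess, a step lowers the rank with probability at least $p$. A test passes with probability at least $1/2$ by Markov's inequality, and it then lowers the rank by (T1).

So within $N$ moves the rank reaches 0 with probability at least $(p/(2|Q|))^N$. Rank 0 means a visit to $F$ or a fault. Hence a bounded number of moves produces one of these two events with probability at least $3/4$, whatever the past and the private memory.

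If $t'\le t+O(k_t)$, then $k_{t'}=O(k_t)$. So the move in progress at time $t$, and this bounded number of further moves, end within $K\log((t+2)/\epsilon)$ steps. The constant $K$ depends only on the POMDP. Therefore
$$\mathbb P\Bigl(F\text{ is visited in }\bigl[t,\ t+K\log\tfrac{t+2}{\epsilon}\bigr]\Bigm|\mathcal F_t\Bigr)\ \ge\ \tfrac34-\mathbb P(\mathrm{Fault}\mid\mathcal F_t).$$
By Doob's maximal inequality, with probability at least $1-\epsilon$ the last term is at most $1/4$ for all $t$. This proves (1). ∎

Before proving Proposition 6, we show that a strategy satisfying (2) rarely plays an unsafe action. For $q^*\in S_0\subseteq Q$ and a history $h$ with $\{q^*\}\cdot h\ne\emptyset$, put
$$x(h)=\frac{\mathbf 1_{S_0}M_h}{|\mathbf 1_{q^*}M_h|},\qquad U(h)=\{s:\ x(h)(s)\ge e^{-k/4}\}.$$

**Lemma 3.** *Let $\sigma$ satisfy (2) for $S_0$, $k$ and $T$, where $1\le T\le k^2/2$. Let $\mathcal X$ be a family such that $T_S(k/2)>T$ for every $S\notin\mathcal X$. Then, under $\mathbb P^\sigma_{q^*}$:*

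*(a) $F$ is visited by time $T$ with probability at least $1/2$;*

*(b) for each $t<T$, the probability that $a_t$ is not $\mathcal X$-safe at $U(h_t)$ is at most $|Q|e^{-k/4}/p$.*

*Proof.* Under $\mathbb P^\sigma_{q^*}$ the delay $D_0$ is a constant. By (2) it is at most $T$, which gives (a).

For (b), let $\mathrm{Bad}$ be the event in (2). Let $h$ have length $t$, and let $a$ be unsafe at $U(h)$. Choose $o$ with $U(h)\cdot ao\notin\mathcal X$. By the hypothesis on $\mathcal X$, there is a state $s'\in U(h)\cdot ao$ from which $\sigma_{hao}$ meets a delay above $T$ within $k^2/4$ steps, with probability more than $e^{-k/2}$.

Choose $s\in U(h)$ with $M_{ao}(s,s')\ge p$. Since $t+1+k^2/4\le k^2$, the plays through $s$ and $s'$ give
$$\sum_{q\in S_0}\mathbb P^\sigma_q(h_t=h,\ a_t=a,\ \mathrm{Bad})\ \ge\ \mathbb P^\sigma_{q^*}(h_t=h,\ a_t=a)\cdot e^{-k/4}\cdot p\cdot e^{-k/2}.$$
Summed over all such pairs $(h,a)$, the left side is at most $|Q|e^{-k}$. ∎

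**Details of Proposition 6.** Let $\mathcal X=\{S:\liminf_kT_S(k)/k<\infty\}$. This is a family, and it suffices to prove $\mathcal X\subseteq\Phi(\mathcal X)$. We write $\mathcal Y=\mathcal Y(\mathcal X)$, and "safe" means $\mathcal X$-safe.

Fix a non-empty $S_0\in\mathcal X$ and $q^*\in S_0$. There are a constant $K>0$ and a sequence of values $k\to\infty$ such that some strategy $\sigma$, depending on $k$, satisfies (2) for $S_0$ with $T=\lceil Kk\rceil$. Each of the finitely many sets $S\notin\mathcal X$ has $T_S(k/2)/k\to\infty$. So Lemma 3 applies for large $k$.

At $t=0$ we have $U(h_0)=S_0$, so part (b) shows that some action is safe at $S_0$. It remains to show that $(q^*,S_0)\in\mathcal Y$. Suppose not. We work under $\mathbb P^\sigma_{q^*}$.

*Step 1: the critical level.* Let $f_t$ be 1 if $F$ has been visited by time $t$, and 0 otherwise. Put $\hat q_t=(q_t,f_t)$ and $\hat Q=Q\times\{0,1\}$. For $v\in[0,\infty]^Q$, define
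$$\kappa((q,0),v)=\max_{B:\ (q,B)\notin\mathcal Y}\ \min_{s\in B}v(s),\qquad\kappa((q,1),v)=0.$$
An empty maximum is 0. Every set $B$ in the maximum contains $q$, so it is non-empty. The function $\kappa$ is continuous and positively homogeneous in $v$. Put
$$\ell(\hat q,h)=\max\bigl(e^{-k/8},\ \kappa(\hat q,x(h))\bigr),\qquad\ell_t=\ell(\hat q_t,h_t),\qquad r_t=\ell_{t+1}/\ell_t.$$

We first claim that
$$\text{if $a_t$ is safe at }U(h_t),\text{ then }r_t\ge p. \tag{4}$$
This is clear if $\ell_t=e^{-k/8}$. Otherwise $f_t=0$, and $\ell_t$ is the minimum of $x(h_t)$ on a set $B$ with $(q_t,B)\notin\mathcal Y$. Then $B\subseteq U(h_t)$, so $a_t$ is safe at $B$. By the step rule, $(q_{t+1},B\cdot a_to_t)\notin\mathcal Y$. In particular $f_{t+1}=0$. Finally $x(h_{t+1})\ge x(h_t)M_{a_to_t}$, and this vector is at least $p\,\ell_t$ on $B\cdot a_to_t$. This proves (4).

Next we bound the drift. We have $\ell_0=1$, because $(q^*,S_0)\notin\mathcal Y$. For every $t\le T$, we have $\ell_t\le|x(h_t)|$ and $1\le|x(h_t)|\le|Q|p^{-T}$. Also $\mathbb E|x(h_t)|\le|Q|$. If $f_T=1$, then $\ell_T=e^{-k/8}$. Hence
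$$-\log\ell_T\ \ge\ \tfrac k8\,f_T-\log|x(h_T)|.$$
By Lemma 3(a) and Jensen's inequality, $\mathbb E[-\log\ell_T]\ge k/16-\log|Q|$.

Now let $t$ be uniform in $\{0,\dots,T-1\}$ and independent of the play. By telescoping, $\mathbb E[-\log r_t]\ge(k/16-\log|Q|)/T$. We always have $-\log r_t\le O(k)$. By (4) and Lemma 3(b), the event $r_t<p$ has probability $O(e^{-k/4})$. Therefore
$$\liminf_k\ \mathbb E\bigl[-\log\max(r_t,p)\bigr]\ \ge\ \frac1{16K}. \tag{5}$$

*Step 2: passing to the limit.* Let $\mu(h)$ be the conditional law of the flagged state given the history $h$. Define
$$Z(h)=\Bigl(\mu(h),\ \bigl(x(h)/\ell(\hat q,h)\bigr)_{\hat q\in\hat Q}\Bigr),$$
where the rescaled vectors are regarded as elements of $[0,\infty]^Q$. The *record* at the random time $t$ lists:

- $Z=Z(h_t)$ and $a=a_t$;
- $Z_o=Z(h_ta_to)$, for every $o$;
- the ratio $\ell(\hat q',h_ta_to)/\ell(\hat q,h_t)\in[0,\infty]$, for every $\hat q$, $o$ and $\hat q'$.

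Entries for impossible observations get a fixed default value. The record lies in a compact metric space that does not depend on $k$. Along a subsequence, its law converges weakly to a law $\Lambda$.

The record depends only on $(h_t,a_t)$. Given the record, the triple $(\hat q,o,\hat q')=(\hat q_t,o_t,\hat q_{t+1})$ is obtained as follows: draw $\hat q$ from the component $\mu$ of $Z$, and perform one transition with action $a$. This conditional law is a continuous function of the record. So the joint law of the record and the triple also converges, and the same description holds in the limit.

We use four continuous functions of the record and the triple:

- $v$ is the vector of $Z$ indexed by $\hat q$;
- $v'$ is the vector of $Z_o$ indexed by $\hat q'$;
- $r$ is the ratio indexed by $(\hat q,o,\hat q')$;
- $z$ is the probability of $o$ when $a$ is played from $\mu$.

The limit law has the following properties.

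**(L1)** *The pairs $(\hat q,Z)$ and $(\hat q',Z_o)$ have the same law. The flags of $\hat q$ and $\hat q'$ agree almost surely.*

Before the limit, the two laws are within $1/T$ in total variation. The second claim follows from the first, because the flag never decreases.

**(L2)** *Almost surely $\kappa(\hat q,v)\le1$, with equality if $r<1$.*

This condition defines a closed set. It holds before the limit, because $r_t<1$ implies $\ell_t>e^{-k/8}$.

**(L3)** *Almost surely, $a$ is safe at $\{s:v(s)>0\}$.*

Fix $\eta>0$. The event that $a$ is unsafe at $\{s:v(s)>\eta\}$ is open. For large $k$ this set of states lies in $U(h_t)$, since $\eta e^{-k/8}\ge e^{-k/4}$. By Lemma 3(b) and the portmanteau theorem, the event has probability 0 in the limit. Now let $\eta$ decrease to 0.

**(L4)** *Almost surely $p\le r<\infty$. The variable $\log r$ is integrable and has negative mean.*

The open event $r<p$ has vanishing probability, so it is null in the limit. The function $-\log\max(r,p)$ is upper semicontinuous and bounded above. By (5) and the portmanteau theorem, its mean in the limit is at least $1/(16K)$. The remaining claims follow.

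**(L5)** *Almost surely $z>0$ and $vM_{ao}=z\,r\,v'$, with the convention $0\cdot\infty=0$.*

The observation is drawn with probability $z$, so $z>0$. The identity holds before the limit, because $x(h_{t+1})=x(h_t)M_{a_to_t}/z$. On the open set where $z>0$ and $0<r<\infty$, both sides are continuous with values in $[0,\infty]^Q$. So the part of this set where they differ is open, and it is null in the limit.

*Step 3: a stationary strategy.* Consider a controller with private memory $Z$. At each step it draws a record from the conditional law $\Lambda(\,\cdot\mid Z)$ and plays the action of that record. On observing $o$, it replaces $Z$ by $Z_o$. This controller never uses the hidden state.

The pair $X_t=(\hat q_t,Z_t)$ is a Markov chain. By (L1), the limit law of $(\hat q,Z)$ is invariant for it, and we start the chain from this law. Every step then has the limit law of Step 2. From now on, $v_t$, $r_t$ and $z_t$ refer to this chain. Let $w_t$ be the sum of the finite entries of $v_t$.

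Let $I$ be the event that
$$\prod_{i<t}r_i\to0\qquad\text{and}\qquad\liminf_t w_t<\infty.$$
The second condition holds almost surely, because the $w_t$ are finite and identically distributed. The first has positive probability, by (L4) and Birkhoff's ergodic theorem. So $\mathbb P(I)>0$. Up to a null set, $I$ is invariant under the shift.

Let $\psi(X)$ be the probability of $I$ from the state $X$. By Lévy's law, $\psi(X_t)$ tends to the indicator of $I$. All the $\psi(X_t)$ have the same law, so $\psi(X_0)\in\{0,1\}$ almost surely.

On $I$, some $r_t$ is less than 1, and then $\kappa(\hat q_t,v_t)=1$ by (L2). By stationarity, with positive probability both $I$ and $\kappa(\hat q_0,v_0)=1$ hold. We can therefore fix a starting state $X_0=(\hat q_0,Z_0)$ such that:

- $\kappa(\hat q_0,v_0)=1$;
- from $X_0$, the event $I$ has probability 1;
- from $X_0$, the almost sure statements of (L1)–(L5) hold at every step with probability 1.

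*Step 4: this strategy witnesses a test.* Since $\kappa(\hat q_0,v_0)=1$, we have $\hat q_0=(q,0)$ for some state $q$. Put
$$S=\{s:v_0(s)>0\},\qquad C=\{s:v_0(s)=\infty\}.$$
For the same reason, there is a set $B\subseteq S$ with $(q,B)\notin\mathcal Y$. Run the controller with memory $Z_0$ from the state $q$. By (L4) and (L5),
$$v_0M_{h_t}=\Bigl(\prod_{i<t}z_ir_i\Bigr)v_t, \tag{6}$$
and the scalar factor is positive and finite. Hence
$$S\cdot h_t=\{s:v_t(s)>0\},\qquad C\cdot h_t=\{s:v_t(s)=\infty\}.$$

By (L3), the action $a_t$ is safe at $S\cdot h_t$. The flag stays 0 by (L1). If $(q_t,C\cdot h_t)$ were outside $\mathcal Y$, then $\kappa(\hat q_t,v_t)$ would be infinite, contrary to (L2). This proves (T1).

Choose $\eta>0$ with $\eta\mathbf 1_S\le v_0$. By (6),
$$\eta\,R(h_t)\ \le\ \frac{\prod_{i<t}z_i}{|\mathbf 1_qM_{h_t}|}\cdot\prod_{i<t}r_i\cdot w_t.$$
Here $z_i$ is the probability of $o_i$ under a distribution determined by $Z_i$ and $a_i$. So the first factor is almost surely bounded, by Lemma 1. The event $I$ now gives (T2).

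Thus $(q,C,S)$ is an $(\mathcal X,\mathcal Y)$-test. The stages $\mathcal Y_i$ stabilize, so the test rule gives $(q,B)\in\mathcal Y$. This is a contradiction. ∎

**Details of Lemma 2.** For some $t_0\ge1$, the time $\theta=\min\{t\ge t_0:D_t>c\log t\}$ is infinite with probability $\eta>0$. For a large integer $k$, the range $[t_0,e^{2k}]$ contains at least $e^k/\eta$ disjoint intervals of the form $[t,t+k^2]$. One of them contains $\theta$ with probability at most $\eta e^{-k}$. For this interval,
$$\mathbb P(\theta\le t+k^2\mid\theta\ge t)\le e^{-k}.$$
By averaging, the same bound holds given some play prefix of length $t$ that has positive probability and satisfies $\theta\ge t$. Let $h$ be its history and $q$ its last state. Then $\sigma_h$ shows that $T_{\{q\}}(k)\le2ck$. Some state $q$ arises for infinitely many $k$. ∎

**Details of Theorem 1.**

*The limit problem.* One direction is Proposition 5. For the other, apply (1) with $\epsilon=e^{-k}\min_{q\in\mathrm{Supp}(\alpha)}\alpha(q)$. This gives $T_{\mathrm{Supp}(\alpha)}(k)=O(k)$, so Proposition 6 applies.

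*The positive problem.* One direction follows from Lemma 2 and Proposition 6. For the other, let $q$ be reachable with $\{q\}\in\mathcal W$. Play a sequence of actions that ends in $q$ with positive probability. Then play the strategy of Proposition 5 for the initial state $q$ and $\epsilon=1/2$.

*Upper bound.* The family $\mathcal W$ is reached after at most $2^{|Q|}$ applications of $\Phi$. Each application has at most $|Q|2^{|Q|}$ stages, and each stage uses Proposition 4 once. The total time is polynomial in $2^{|Q|}$ and the size of the POMDP. For parity conditions, $\mathcal P'$ has $O(|Q|^2)$ states and exponentially many actions, so the time is still exponential.

*Lower bounds.* Consider a safety condition. The delay is 0 in safe states and infinite in the others. So the logarithmic problems coincide with the positive and limit safety problems, and Proposition 1 applies. The same instances work for parity: give safe states priority 0 and the others priority 1, and announce 0 at once.

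For reachability, add an absorbing target. At every step, let each safe state jump to it with probability $1/2$, emitting a fixed observation, and otherwise move as before. Almost every play reaches the target or an unsafe state. So the new value is that of a safety condition. By Proposition 1, it is 1 exactly when some strategy avoids unsafe states almost surely, and the jump does not affect this property. Such a strategy has $D_t\le1$ for all $t$. ∎

**Details of Theorem 2.** Histories are now words. Define a graph $H$ on the pairs $(q,S)$ with $q\in S$. It has two kinds of edges.

- A *letter edge* goes from $(q,S)$ to $(q',S')$ if some letter $a$ satisfies $M_a(q,q')>0$ and $S\cdot a\subseteq S'$.
- An *iteration edge* goes from $(q,S)$ to $(q,C)$, where $C\subseteq S$, if there is a non-empty word $u$ with the following properties: $S\cdot u=S$ and $C\cdot u=C$; the state $q$ is recurrent for $M_u$; and every state of $S$ that is recurrent for $M_u$ lies in $C$.

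Let $\bar H$ be the projection of $H$ to the second component. Call a non-empty collection $\mathcal Z$ of vertices of $\bar H$ *accepting* if two conditions hold:

- every set in $\mathcal Z$ has a successor in $\mathcal Z$;
- from every vertex $(q,S)$ with $S\in\mathcal Z$, some path of $H$ whose sets stay in $\mathcal Z$ reaches a pair whose state is in $F$.

*Claim 1: every set that reaches an accepting collection in $\bar H$ belongs to $\mathcal W$.*

Call such sets *good*, and let $\mathcal X$ be the family of their subsets. If an iteration edge with word $u$ leaves a good set $S$, then $S\cdot h$ is good for every prefix $h$ of $u^\omega$, since it leads back to $S$. Every good set has a good successor, so it has an $\mathcal X$-safe letter.

We show that membership in $\mathcal Y(\mathcal X)$ propagates backwards along edges between good sets. For a letter edge, this follows from the step rule and closure under shrinking.

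Consider an iteration edge with $(q,C)\in\mathcal Y(\mathcal X)$, and read $u^\omega$ from $q$. Each letter is safe at $S\cdot h_t$, and hence at $C\cdot h_t$. Since $q$ is recurrent, each pair $(q_t,C\cdot h_t)$ leads back to $(q,C)$ by safe letters. So it lies in $\mathcal Y(\mathcal X)$. The mass outside $C\cdot h_t$ tends to 0, because $C$ is closed under $u$ and contains all recurrent states of $S$. Thus $(q,C,S)$ is a test, and $(q,S)\in\mathcal Y(\mathcal X)$.

Finally, every vertex $(q,S)$ with $S$ good has a path to $F$ through good sets. Indeed, it can follow a path of $\bar H$ to an accepting collection. Before each iteration edge, it repeats $u$ until its state is recurrent. Hence $\mathcal X\subseteq\Phi(\mathcal X)$, which proves Claim 1.

*Claim 2: every non-empty $S_0\in\mathcal W$ reaches an accepting strongly connected component of $\bar H$.*

We first show that every vertex $(q,S)$ with $S\in\mathcal W$ has a path to $F$ whose sets stay in $\mathcal W$. We use induction on the rank. Rank 0 and the step rule are immediate.

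Suppose that the pair was added by a test $(q,C,S')$. Fix an infinite word that satisfies (T2) and whose prefixes $h_t$ all have positive probability under the witness. Here $R(h_t)$ is non-increasing, so it tends to 0. Choose $t\ge1$ such that the configuration $(P_1,C_1,S_1)=(\{q\},C,S')\cdot h_t$ occurs infinitely often. Let $u$ be the factor from time $t$ to a much later occurrence.

Every state of $S_1$ has positive mass at time $t$, and $R$ tends to 0. So, for $u$ long enough, every state of $S_1$ can reach $C_1$ by reading $u$. Since $C_1\cdot u=C_1$, all recurrent states of $S_1$ lie in $C_1$. The set $P_1\subseteq S_1$ is closed under $u$, so it contains a recurrent state $q_1$.

Letter edges lead from $(q,S)$ to $(q_1,S_1)$, and an iteration edge leads on to $(q_1,C_1)$. By (T1), all sets on this path are in $\mathcal W$, and the last pair has smaller rank. This completes the induction.

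Now restrict $\bar H$ to $\mathcal W$. Every vertex has a successor, because it has a safe letter. Take a bottom strongly connected component $\mathcal Z$ of the restriction that is reachable from $S_0$. It is accepting, by what we have just shown. By Claim 1, every set that reaches $\mathcal Z$ lies in $\mathcal W$. So $\mathcal Z$ is also a component of $\bar H$, which proves Claim 2.

*Complexity.* The conditions on an iteration edge depend only on the support of $M_u$, which can be computed while guessing $u$ letter by letter. So edges, reachability and the property in Claim 2 can all be decided in polynomial space. They depend only on supports.

For parity conditions, the letters of $\mathcal P'$ have polynomial-size descriptions, so the same bound holds. The reductions in the proof of Theorem 1 add no observations. They give PSPACE-hardness by Proposition 1. ∎

**Details of Corollary 1.** Add a letter $\mathsf{end}$ that sends accepting states to an absorbing target, and the other states to a rejecting sink. We show that $e(n)$ decays exponentially if and only if the logarithmic limit problem has answer yes for this target.

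Suppose that $e(n)$ decays exponentially. Take a word $w$ of length $O(\log(2/\epsilon))$ that is rejected with probability at most $\epsilon/2$, and play $w\,\mathsf{end}$. By Doob's inequality, with probability at least $1-\epsilon$ the conditional probability of the sink stays below $1/2$. In that case $D_t\le|w|+1$ for all $t$.

Conversely, let $\sigma$ satisfy (1), with $\epsilon$ smaller than every positive entry of $\alpha$. Then $D_0\le K\log(2/\epsilon)$ from every initial state. So $\mathsf{end}$ is played within that many steps with probability at least $1/2$. The sink has infinite delay, so it is reached with probability at most $\epsilon$. The letters are chosen independently of the states. Hence some word of length at most $K\log(2/\epsilon)$ is rejected with probability at most $2\epsilon$. ∎

## C Details of Section 5

**Details of Theorem 3.** Let $\mathcal X=\{S:\liminf_kT_S(k)/k=0\}$. Lemma 2 applies for every $c>0$, so $\{q\}\in\mathcal X$ for some reachable state $q$.

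Let $q^*\in S_0\in\mathcal X$. Along a sequence of values $k\to\infty$, Lemma 3 applies to this family with $T=o(k)$. For $t\le T$, every positive entry of $x(h_t)$ is at least $p^T$, which exceeds $e^{-k/4}$ for large $k$. So $U(h_t)=S_0\cdot h_t$. By Lemma 3 and a union bound, some run from $q^*$ reaches $F$ while every action $a_t$ is $\mathcal X$-safe at $S_0\cdot h_t$. The lemma also shows that $S_0$ has a safe action.

Consider the strategy that tracks $\{q\}\cdot h_t$ and chooses uniformly among the safe actions. From $q$, it induces a finite Markov chain in which $F$ is reachable from every state. So it wins almost surely from $q$. Precede it by a sequence of actions that reaches $q$ with positive probability. ∎

**Details of Theorem 4.** Let $\mathcal B$ be an automaton on finite words with initial distribution $\alpha$. Following [17], we define an automaton $\mathcal B^+$.

Its states are the pairs $(q,+)$ and $(q,-)$, and three states $\mathsf{wait}$, $\mathsf{win}$ and $\mathsf{lose}$. The last two are absorbing, and only $\mathsf{win}$ is accepting. Initially, $q$ is drawn from $\alpha$ and the sign is uniform. There are two new letters.

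- The old letters act on $q$ and fix $\mathsf{wait}$.
- The letter $\mathsf{check}$ fixes $\mathsf{wait}$. It keeps the sign and redraws $q$ from $\alpha$ if the sign is $+$ and $q$ is accepting, or if the sign is $-$ and $q$ is rejecting. From the other pairs it leads to $\mathsf{wait}$.
- The letter $\mathsf{end}$ sends $(q,+)$ to $\mathsf{win}$, sends $(q,-)$ to $\mathsf{lose}$, and sends $\mathsf{wait}$ to the initial distribution.

A *round* is a word $w_1\,\mathsf{check}\cdots w_m\,\mathsf{check}\,w'\,\mathsf{end}$, where $m\ge0$ and the words $w_i$ and $w'$ use old letters. Let $y_i$ be the probability that $\mathcal B$ rejects $w_i$. From the initial distribution, the round wins with probability $\frac12\prod_i(1-y_i)$ and loses with probability $\frac12\prod_iy_i$. Otherwise it restarts.

Given $\mathcal B_0$, let $\mathcal B_{i+1}=\mathcal B_i^+$, with fresh letters each time. The reachability instance is $\mathcal B_4$. The Büchi instance $\mathcal C$ is obtained from $\mathcal B_4$ by replacing each move to $\mathsf{win}$ with a restart in marked copies of the initial states. Marked states have the same outgoing transitions as the originals, and they form the set $F$.

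*Negative case.* Suppose that $\mathcal B_0$ accepts every word with probability at most $1/2$. Then each round of $\mathcal B_1$ is at least as likely to lose as to win. So $\mathcal B_1$ has the same property, and by induction so do $\mathcal B_2$, $\mathcal B_3$ and $\mathcal B_4$.

In $\mathcal C$, the same comparison bounds the expected number of visits to $F$ by the probability of reaching $\mathsf{lose}$. This is at most 1, so every word is accepted with probability 0.

*Positive case.* Suppose that $\mathcal B_0$ rejects some word $w$ with probability $y<1/2$. Let $N_i(k)$ be the least length of a word that $\mathcal B_i$ rejects with probability at most $e^{-k}$.

In $\mathcal B_1$, repeat the round $(w\,\mathsf{check})^m\mathsf{end}$ a total of $n$ times. The rejection probability is at most
$$\Bigl(\frac y{1-y}\Bigr)^m+\exp\Bigl(-\frac n2(1-y)^m\Bigr).$$
Taking $m=O(k)$ and $n=e^{O(k)}$ gives $N_1(k)=e^{O(k)}$.

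Now let $i\ge1$ and let $k$ be large. Take a word $w$ of length $N_i(\log k)$ that $\mathcal B_i$ rejects with probability at most $1/k$. Put $m=\lceil2k/\log k\rceil$ and $\rho_k=(w\,\mathsf{check})^m\mathsf{end}$. In $\mathcal B_{i+1}$, this round has three properties:

- it wins with probability at least $\frac12(1-m/k)\ge\frac14$;
- it loses with probability at most $k^{-m}\le e^{-2k}$;
- its length is $O\bigl(k\,N_i(\log k)/\log k\bigr)$.

Repeating it $\lceil8k\rceil$ times gives $N_{i+1}(k)=O\bigl(k^2N_i(\log k)\bigr)$. Hence $N_2(k)=k^{O(1)}$, and $N_3(k)=k^2(\log k)^{O(1)}=O(k^3)$. So the round $\rho_k$ of $\mathcal B_4$ has length $O(k\log^2k)$.

Given $\epsilon$, build an infinite word from such rounds. The round that starts at time $t$ is $\rho_{k_t}$, where $k_t=k_0+\log((t+2)/\epsilon)$ and $k_0$ is a large constant. The probability of ever reaching $\mathsf{lose}$ is at most $\sum_te^{-2k_t}\le\epsilon/4$.

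From any point of the play, the current round and the next five lead to $F$ or to $\mathsf{lose}$ with probability at least $1-(3/4)^5>3/4$. They last $O(k_t\log^2k_t)$ steps. As in the proof of Proposition 5, Doob's inequality gives $D_t=O(k_t\log^2k_t)$ for all $t$, with probability at least $1-\epsilon$. This applies to both $\mathcal B_4$ and $\mathcal C$.

An algorithm that separates the two classes would therefore contradict Proposition 1. ∎

**Details of Theorem 5.** The construction of $\mathcal P'$ preserves posterior-determinism, so by Proposition 3 we may assume a Büchi condition. By Proposition 2, each logarithmic problem implies the unrestricted one.

Let $\mathcal X$ be the family of sets $S$ such that, for every $\epsilon>0$, some strategy wins with probability at least $1-\epsilon$ from every state of $S$. If the value is 1, then $\mathrm{Supp}(\alpha)\in\mathcal X$. If the value is positive, then Lévy's law gives a reachable state $q$ with $\{q\}\in\mathcal X$. By Theorem 1, it suffices to prove $\mathcal X\subseteq\Phi(\mathcal X)$.

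There is $\delta>0$ such that, for every $S\notin\mathcal X$, every strategy loses with probability at least $\delta$ from some state of $S$. If a set $S$ has no $\mathcal X$-safe action, then for every strategy the losing probabilities from the states of $S$ sum to at least $p\delta$. So every set in $\mathcal X$ has a safe action.

Suppose that $(q,S)\notin\mathcal Y(\mathcal X)$ for some $S\in\mathcal X$, and choose such a pair with $|S|$ minimal. List $S$ as a tuple $(s_1,\dots,s_n)$ with $s_1=q$. Define a finite Markov chain on tuples as follows. Choose a safe action $a$ uniformly, draw an observation $o$ from $s_1$, and move each entry along its unique $ao$-transition.

By the step rule, the new pair is again outside $\mathcal Y(\mathcal X)$, and its set is in $\mathcal X$. By minimality, no entry disappears and no two entries merge. So the chain is well defined, and its first entry is never in $F$. We may assume that the initial tuple lies in a bottom strongly connected component. There are two cases.

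*Case 1: at some tuple of the component, some safe action gives different observation laws from $s_1$ and from some $s_j$.* The ratio $|\mathbf 1_{s_j}M_{h_t}|/|\mathbf 1_{s_1}M_{h_t}|$ converges by Lemma 1. Almost surely, it is multiplied infinitely often by a fixed number other than 1. So its limit is 0.

For $C=S\setminus\{s_j\}$, this ratio equals $R(h_t)$. By minimality, $(q_t,C\cdot h_t)\in\mathcal Y(\mathcal X)$ for all $t$. So $(q,C,S)$ is a test, a contradiction.

*Case 2: throughout the component, all entries have the same observation law under every safe action.* As long as only safe actions are played, every history has the same probability from each $s_j$. Take any strategy, and let $\beta$ be the probability, from $q$, that it ever plays an unsafe action.

The strategy loses from $q$ with probability at least $1-\beta$, because safe actions never lead $q$ to $F$. Considering the first unsafe action shows that the losing probabilities from the states of $S$ sum to at least $\beta p\delta$. These two bounds cannot both be arbitrarily small, which contradicts $S\in\mathcal X$. ∎
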